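\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Free time minimizers for arbitrary masses]{Free time minimizers for the three-body problem with arbitrary masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moeckel, Montgomery and S\'anchez Morgado showed that, for masses in the
``spiraling range'', the limit shape of a free time minimizer of the planar
three-body problem is equilateral. We settle the problem for all masses: a
parabolic solution is eventually a free time minimizer if and only if its
limiting central configuration is not spiraling. In particular Euler's parabolic
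homothetic solution is a free time minimizer when the middle mass is heavy
enough. This gives minimizing central configurations which are not minimal, and
answers a question of Maderna. For $N$ bodies in $\R^d$ we prove that
``minimizing'' and ``not spiraling'' are equivalent for every central
configuration contained in a hyperplane, and for all central configurations if
$N\le d+1$. In the plane and in space the equivalence fails for every $N\ge d+2$.
For $N\ge4$ no free time minimizer has a collinear limit, whatever the masses.
\end{abstract}
\maketitle

\section{Introduction and Results.}

Three bodies placed on a line with the right spacing can recede from one another
forever, with zero energy and without changing shape. This is Euler's parabolic
homothetic solution. It is one of the solutions
\begin{equation}\label{cc}
\ga_c(t)=t^{2/3}c,\qquad \nabla U(c)=-\tfrac29\,c,
\end{equation}
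of the problem of $N$ positive masses in $\R^d$, $d\ge2$. Here $U$ is the
Newtonian potential and the gradient refers to the mass metric (see section
\ref{sec:ftm}). We use the term \emph{central configuration} for a solution $c$
of the second equation in \eqref{cc}, which fixes its scale. When $N=3$ the only
central configurations are the collinear ones of Euler and the equilateral ones
of Lagrange.

A curve defined on a half-line $[t_0,\infty)$ is a \emph{free time minimizer}
(FTM) if each of its compact arcs has the least action among all curves, of any
duration, with the same ends. Da Luz and Maderna \cite{DM} proved that an FTM is
\emph{parabolic}: its velocities tend to zero. A parabolic solution $\ga$ is in
turn \emph{asymptotic} to some central configuration $c$, meaning that
$t^{-2/3}\ga(t)\to c$ (subsection \ref{parabolics}).

Moeckel, Montgomery and S\'anchez Morgado \cite{MMS} asked whether Euler's
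solutions are FTMs, which central configurations occur as limits of FTMs, and
which parabolic solutions are FTMs. Their results involve the number
$\nu(c)\ge0$ defined by
\begin{equation}\label{nu}
-\tfrac29\,\nu(c)=\text{the least eigenvalue of }D^2F(c),\qquad
F(q)=U(q)+\tfrac19\|q\|^2 .
\end{equation}
The configuration $c$ is \emph{spiraling} if $\nu(c)>\frac18$. Lagrange
configurations have $\nu=0$. The main theorem of \cite{MMS} says that if the
masses are in the \emph{spiraling range}, where all three Euler configurations
are spiraling, then every FTM of the planar three-body problem is asymptotic to a
Lagrange configuration. The remaining masses were left open.

Consider the following properties of a central configuration $c$.
\begin{enumerate}[(i)]
\item $c$ is not spiraling, that is, $\nu(c)\le\frac18$.
\item $\ga_c$ is an FTM. (Following \cite{Mad13}, $c$ is then called
\emph{minimizing}.)
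\item Some FTM is asymptotic to $c$.
\item Every configuration is the initial point of an FTM asymptotic to $c$.
\item Every parabolic solution asymptotic to $c$ is an FTM on some half-line
$[T,\infty)$.
\end{enumerate}

\begin{theorem}\label{main}
For the three-body problem with arbitrary masses, in the plane or in any $\R^d$
with $d\ge2$, properties (i)--(v) are equivalent. Thus a parabolic solution is
eventually a free time minimizer if and only if its limit is a Lagrange
configuration or an Euler configuration with $\nu\le\frac18$.
\end{theorem}

In particular the conclusion of the main theorem of \cite{MMS} holds if \emph{and
only if} the masses are in the spiraling range. As an example, put $m_2$ between
two equal masses $m_1=m_3$. Then $\nu=7m_1/(m_1+4m_2)$, so Euler's solution is an
FTM exactly when $m_2\ge\frac{55}4m_1$.

A central configuration is \emph{minimal} if it is an absolute minimum of $U$ on
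its sphere $\|q\|=\|c\|$. Minimal configurations are minimizing. Whether there
are any other minimizing configurations is an open question recorded by Burgos
and Maderna \cite[Section 1]{BM}; see also \cite{Mad13,MV24}. Theorem \ref{main}
shows that there are, since an Euler configuration is not even a local minimum.

One would like the same criterion to hold for any number of bodies. The next
theorem extends it. We call $c$ \emph{nondegenerate} if the kernel of $D^2F(c)$
is the tangent space to the $O(d)$-orbit of $c$.

\begin{theorem}\label{Nbody}
Let $c$ be a central configuration of $N$ bodies in $\R^d$. Assume that $c$ lies
in a hyperplane of $\R^d$, or that $N\le d+1$. Then (i)--(iv) are equivalent.
They are also equivalent to (v), except possibly when $\nu(c)=\frac18$ and $c$ is
degenerate.
\end{theorem}

This covers all central configurations of four bodies in space, and all planar
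central configurations of $N$ bodies in space. It also covers collinear
configurations, but among these the new minimizers belong to the three-body
problem alone.

\begin{theorem}\label{collinear}
If $N\ge4$ then, for all masses, every collinear central configuration is
spiraling. Hence no free time minimizer is asymptotic to a collinear
configuration.
\end{theorem}

In the plane and in space the bound $N\le d+1$ of theorem \ref{Nbody} is sharp.

\begin{theorem}\label{counter}
Let $d=2$ or $3$ and $N\ge d+2$. For suitable masses there is a central
configuration $c$ which is a local minimum of $U$ on its sphere, so that
$\nu(c)=0$, and to which no free time minimizer is asymptotic.
\end{theorem}

We do not decide (v) in the exceptional case of theorem \ref{Nbody}, which cannot
occur for $N=3$. For configurations of $N\ge d+2$ bodies which span $\R^d$ we
give only a sufficient condition (lemma \ref{suff}) and a necessary one (lemma
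\ref{nec}).

\subsection{The spiraling condition and earlier work}

The inequality $\nu>\frac18$ says that the linearized flow at the rest point
associated with $c$ has nonreal eigenvalues. That it rules out minimality was
shown by Barutello and Secchi \cite{BS} for collision solutions and in \cite{MMS}
for parabolic solutions. In the opposite regime the known results concern the
second variation. The Euler solution is variationally stable when
$\nu\le\frac18$ \cite[Lemma 1]{MMS}; see Hu, Ou and Yu \cite{HOY} and Ou and
Portaluri \cite{OP} for the Morse index with $N$ bodies. Parabolic solutions
asymptotic to $c$, starting far out near the ray through $c$, were constructed
under the condition $\nu<\frac18$ in \cite{BDFT}.

Global minimality has been established for minimal $c$. For such $c$, property
(ii) is in \cite{MV09,DM}. Property (iv) is due to Maderna and Venturelli
\cite{MV09} for fixed time and to Percino and S\'anchez Morgado \cite{PS} for
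free time; Polimeni and Terracini \cite{PT} gave a direct proof. Property (v) was
proved for Lagrange configurations in \cite[Theorem 2]{MMS}, and recently for all
minimal configurations by Yang and Zhang \cite{YZ}; see also Wu \cite{Wu} for
homogeneous potentials. What is new in theorems \ref{main} and \ref{Nbody} is
that (i) implies (ii), (iv) and (v) when $c$ is not minimal.

The proof of (v) in \cite{MMS} identifies a stable manifold with the graph of the
differential of a Busemann function. At an Euler rest point the stable manifold
has dimension five in a phase space of dimension eight, so it is not such a
graph. We compare actions directly, using the convexity of $U$ in the squared
mutual distances. This convexity was used by Barutello and Terracini \cite{BT}
and by Chenciner and F\'ejoz \cite{CF} to show that certain relative equilibria
are global minimizers among symmetric loops. We combine it with Hardy's
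inequality, which is also the basic estimate in \cite{BDFT,PT}.

\section{The key lemmas}

A \emph{variation} is a compactly supported $H^1$ map $w$ from $(0,\infty)$ to
configuration space. If $\ga$ is a collision-free solution on an interval
containing the support of $w$, we write
\[\Delta_\ga(w)=A(\ga+w)-A(\ga)\in(-\infty,\infty]\]
for the change in action. The \emph{Wintner--Conley operator} of a collision-free
configuration $q$, with mutual distances $r_{ij}$, is
\[(C_q\xi)_i=\sum_{j\ne i}\frac{m_j}{r_{ij}^3}(\xi_i-\xi_j),\qquad \xi\in\R^N .\]
It is symmetric for the mass metric, and it acts on configurations coordinate by
coordinate. Let $\kappa(q)$ be its largest eigenvalue.

\subsection{For theorems \ref{main} and \ref{Nbody}}

A second variation usually controls only small deformations. The first lemma says
that the second variation normal to a hyperplane controls all of them.

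\begin{lemma}\label{compare}
Let $\ga$ be a collision-free solution on $[a,b]\subset(0,\infty)$.
\begin{enumerate}[(A)]
\item For every variation $w$ supported in $[a,b]$,
\[\Delta_\ga(w)\ge Q_\ga(w):=\frac12\int_a^b
\big(\|\dot w\|^2-\langle C_{\ga(t)}w,w\rangle\big)\,dt .\]
\item If the bodies move in a fixed hyperplane, then $\ga$ minimizes the action
among all curves on $[a,b]$ with the same ends if and only if $Q_\ga\ge0$.
\end{enumerate}
\end{lemma}

We call $c$ \emph{strongly minimizing} if there is $\delta>0$ such that
$\Delta_{\ga_c}(w)\ge\delta\int\|\dot w\|^2dt$ for all variations $w$.

\begin{lemma}\label{suff}
Let $c$ be a central configuration, for any $N$ and $d$.
\begin{enumerate}[(A)]
\item If $c$ is strongly minimizing, then (ii), (iv) and (v) hold. This is the
case if $\kappa(c)<\frac14$.
\item If $\kappa(c)=\frac14$, then (ii) and (iv) hold. So does (v) if $c$ is
nondegenerate.
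\end{enumerate}
\end{lemma}

Under the hypotheses of theorem \ref{Nbody} we will see that
$\kappa(c)=\frac29(1+\nu(c))$. The threshold $\kappa=\frac14$, which comes from
Hardy's inequality, is then exactly $\nu=\frac18$.

\subsection{For the converse, and for theorems \ref{collinear} and \ref{counter}}

The next lemma is known \cite{DM,Mad13,BS,MMS}. We include a short proof.

\begin{lemma}\label{nec}
For every central configuration, (iii) implies (ii), and (ii) implies (i).
\end{lemma}

Given this lemma, theorem \ref{collinear} is an eigenvalue estimate, proved in
the appendix. Theorem \ref{counter} comes down to finding one variation which
lowers the action of $\ga_c$, and this is done in section \ref{sec:counter}.

\section{Free time minimizers and Hardy's inequality}\label{sec:ftm}

\subsection{Free time and fixed time}

The configuration space is $\E=(\R^d)^N$, with the mass metric
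$\langle u,w\rangle=\sum m_i\,u_i\cdot w_i$ and its norm $\|\cdot\|$. Gradients
and eigenvalues always refer to this metric. We put
\[U(q)=\sum_{i<j}\frac{m_im_j}{r_{ij}},\qquad
L(q,v)=\tfrac12\|v\|^2+U(q),\qquad A(\ga)=\int L(\ga,\dot\ga)\,dt .\]
Newton's equations are $\ddot q=\nabla U(q)$. We do not fix the center of mass.
This makes no difference, since moving it to the origin never increases the
action. The letter $K$ denotes positive constants which may change from line to
line.

\begin{definition}
An absolutely continuous curve $\ga$ is a {\rm free time minimizer} if
$A(\ga|_{[a,b]})\le A(\sigma)$ for every compact interval $[a,b]$ in its domain
and every absolutely continuous $\sigma$ from $\ga(a)$ to $\ga(b)$. It is a
{\rm fixed time minimizer} if this holds for all such $\sigma$ of duration $b-a$.
\end{definition}

We use the following published facts.

\begin{prop}\label{facts}\quad
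\begin{enumerate}[(a)]
\item \cite{Mad12,DM} Any two configurations are joined, in any given time, by a
fixed time minimizer of finite action. The action is lower semicontinuous under
uniform convergence.
\item \cite{Marchal,FT} A fixed time minimizer has no collisions in the interior
of its domain, and solves Newton's equations there.
\item \cite{DM} A free time minimizer defined on $[t_0,\infty)$ is parabolic.
\item \cite{MS} A parabolic solution has zero energy, and for large $t$ each
ratio $r_{ij}(t)/t^{2/3}$ lies between two positive constants.
\end{enumerate}
\end{prop}

For parabolic solutions the two kinds of minimality agree.

\begin{prop}\label{freefixed}
A fixed time minimizer $\ga:[T,\infty)\to\E$ which is parabolic is a free time
minimizer.
\end{prop}

\begin{proof}
Suppose that $\sigma$ joins $\ga(a)$ to $\ga(b)$ in time $b-a+s$, and that
$A(\sigma)=A(\ga|_{[a,b]})-\ep$ with $\ep>0$. Put $\ell=|s|+1$ and take $n>b$.
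Follow $\sigma$, then $\ga|_{[b,n]}$, and then $\ga|_{[n,n+\ell]}$
reparameterized linearly so as to take time $\ell-s$. The resulting curve has the
same ends and duration as $\ga|_{[a,n+\ell]}$. Since $L(\ga,\dot\ga)\to0$, the
action of its last piece tends to zero as $n\to\infty$. For large $n$ it
therefore has less action than $\ga|_{[a,n+\ell]}$, a contradiction.
\end{proof}

It follows that
\begin{equation}\label{mincrit}
c\text{ is minimizing}\iff\Delta_{\ga_c}(w)\ge0\text{ for all variations }w .
\end{equation}
The total collision at $t=0$ may be included in the domain of $\ga_c$ here.
Indeed, a curve from $0$ to $\ga_c(b)$, preceded by $\ga_c|_{[0,a]}$ run
backward, has action at least $A(\ga_c|_{[a,b]})$, and we can let $a\to0$.

\subsection{Hardy's inequality}

Let $w$ be a variation and put $u=t^{-1/2}w$. Then
$\|\dot w\|^2-\|w\|^2/4t^2=t\|\dot u\|^2+\langle u,\dot u\rangle$, so
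\begin{equation}\label{hardy}
H(w):=\int\Big(\|\dot w\|^2-\frac{\|w\|^2}{4t^2}\Big)dt
=\int t\,\|\dot u\|^2dt\ \ge\ 0 .
\end{equation}
If $w$ vanishes for $t\le T$, the Cauchy--Schwarz inequality applied to $\dot u$
gives
\begin{equation}\label{growth}
\|w(t)\|^2\le H(w)\;t\log(t/T),\qquad t\ge T .
\end{equation}

\section{Set-up}\label{setup}

\subsection{The Hessian}

Write $w_{ij}=w_i-w_j$. For $\xi\in\R^N$ and $e\in\R^d$, write $\xi e$ for the
configuration $(\xi_1e,\dots,\xi_Ne)$. We have $\nabla U(q)=-C_q\,q$ and
\begin{align}
\label{Cform}
\langle C_qu,w\rangle&=\sum_{i<j}\frac{m_im_j}{r_{ij}^3}\,u_{ij}\cdot w_{ij},\\
\label{hess}
D^2U(q)(w,w)&=-\langle C_qw,w\rangle
+3\sum_{i<j}\frac{m_im_j}{r_{ij}^5}\,(q_{ij}\cdot w_{ij})^2 .
\end{align}
The central configurations are the critical points of $F$. Rotational symmetry
gives $D^2F(c)$ a kernel, so $\nu(c)\ge0$. By \eqref{nu}, the least eigenvalue of
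$D^2U(c)$ is $-\frac29(1+\nu(c))$.

\begin{prop}\label{kappanu}
If the central configuration $c$ lies in a hyperplane, or if $N\le d+1$, then
$\kappa(c)=\frac29(1+\nu(c))$.
\end{prop}

\begin{proof}
By \eqref{hess}, $D^2U(c)\ge-\kappa(c)$. Hence $\frac29(1+\nu)\le\kappa$ for
every $c$. Suppose that $c$ lies in a hyperplane with unit normal $e$. Take
$w=\xi e$, where $C_c\xi=\kappa\xi$. The last sum in \eqref{hess} vanishes, and
we get equality.

Otherwise $N=d+1$, and the $d$ coordinate vectors of $c$ are linearly independent
eigenvectors of $C_c$ with eigenvalue $\frac29$. The remaining eigenvector is
$(1,\dots,1)$, with eigenvalue $0$. So $\kappa=\frac29$, which forces $\nu=0$.
\end{proof}

\subsection{Parabolic solutions}\label{parabolics}

Put $\tau=\log t$ and $\ga(t)=t^{2/3}y(\tau)$, and let a prime denote $d/d\tau$.
Newton's equations become
\begin{equation}\label{damped}
y''+\tfrac13y'=\nabla F(y).
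\end{equation}
The linearization at $c$ has the exponents
$\frac16\big(-1\pm\sqrt{1-8\nu}\,\big)$ among others, which explains the word
``spiraling''.

The convergence in the next proposition is known; in this generality see Wang and
Yu \cite{WY}. We also need the rate, so we recall an argument of Haraux and
Jendoubi \cite{HJ} which gives both.

\begin{prop}\label{converge}
For every parabolic solution, $(y,y')\to(c,0)$ for some central configuration
$c$. If $c$ is nondegenerate, then $\|y-c\|=O(t^{-\mu})$ for some $\mu>0$.
\end{prop}

\begin{proof}
The center of mass is at rest. So by proposition \ref{facts}(d), $(y,y')$
eventually stays in a compact set without collisions. The function
$E=\frac12\|y'\|^2-F(y)$ satisfies $E'=-\frac13\|y'\|^2$. By LaSalle's principle
$Z:=\|y'\|+\|\nabla F(y)\|\to0$, and the limit set of $y$ is a compact set of
critical points on which $F$ has a constant value $F_\infty$. Put
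\[G=E+F_\infty-\ep\langle\nabla F(y),y'\rangle .\]
For small $\ep>0$ and large $\tau$,
\[G'=-\tfrac13\|y'\|^2-\ep D^2F(y)(y',y')-\ep\|\nabla F\|^2
+\tfrac\ep3\langle\nabla F,y'\rangle\le-Z^2/K .\]
Thus $G$ decreases to $0$. If it reaches $0$ then $y$ is constant, so assume
$G>0$.

Since $F$ is analytic, \L ojasiewicz's inequality gives $\theta\in[\frac12,1)$
such that $|F-F_\infty|^\theta\le K\|\nabla F\|$ near the limit set. Hence
$G^\theta\le KZ$, and so $Z\le-K(G^{1-\theta})'$. Therefore
$\int_\tau^\infty\|y'\|\le KG(\tau)^{1-\theta}$, and $y$ converges.

If the limit $c$ is nondegenerate, then near $c$ the norm $\|\nabla F\|$ is
comparable to the distance to the orbit of $c$, while $|F-F(c)|$ is at most $K$
times its square. So we may take $\theta=\frac12$. Then $G\le-KG'$, and both $G$
and $\|y-c\|$ decay exponentially in $\tau$.
\end{proof}

\section{Proof of Lemma \ref{compare}}

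For collision-free $q$ define
\[B(q,w)=U(q+w)-U(q)-\langle\nabla U(q),w\rangle\in(-\infty,\infty].\]
Integration by parts and Newton's equations give
\begin{equation}\label{excess}
\Delta_\ga(w)=\int\Big(\tfrac12\|\dot w\|^2+B(\ga,w)\Big)dt .
\end{equation}

\subsection{Proof of part (A)}

Let $r_{ij}$ and $R_{ij}$ be the mutual distances of $q$ and of $q+w$. Then
$R_{ij}^2-r_{ij}^2=2q_{ij}\cdot w_{ij}+|w_{ij}|^2$. By \eqref{Cform},
\begin{equation}\label{identity}
\begin{aligned}
B(q,w)+\tfrac12\langle C_qw,w\rangle
&=\sum_{i<j}m_im_j\Big(\frac1{R_{ij}}-\frac1{r_{ij}}
+\frac{R_{ij}^2-r_{ij}^2}{2r_{ij}^3}\Big)\\
&=\sum_{i<j}m_im_j\,
\frac{(R_{ij}-r_{ij})^2(R_{ij}+2r_{ij})}{2R_{ij}\,r_{ij}^3}\ \ge\ 0 .
\end{aligned}
\end{equation}
No smallness of $w$ is needed. Substituting in \eqref{excess} proves (A). \qed

\subsection{Proof of part (B)}

If $Q_\ga\ge0$, then $\ga$ minimizes by (A). Conversely, suppose $Q_\ga(w)<0$,
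and let $e$ be the unit normal to the hyperplane. The form $Q_\ga$ is a sum of
$d$ identical forms, one for each coordinate. So $Q_\ga(\xi e)<0$ for some
coordinate $\xi(t)\in\R^N$ of $w$. For the variation $\ep\xi e$ we have
$R_{ij}-r_{ij}=O(\ep^2)$. Then \eqref{identity} gives
$\Delta_\ga(\ep\xi e)=\ep^2Q_\ga(\xi e)+O(\ep^4)$, which is negative for small
$\ep$. \qed

\section{Proofs of lemmas \ref{suff} and \ref{nec} and of theorems \ref{main}
and \ref{Nbody}}

\subsection{Proof of lemma \ref{suff}: the homothetic solution}

By homogeneity, $\kappa(\ga_c(t))=\kappa(c)/t^2$. If $\kappa(c)\le\frac14$, lemma
\ref{compare}(A) and \eqref{hardy} give
\[\Delta_{\ga_c}(w)\ge\tfrac12\big(1-4\kappa(c)\big)\int\|\dot w\|^2dt
+2\kappa(c)H(w).\]
So $c$ is strongly minimizing when $\kappa(c)<\frac14$. Moreover, since
$H(w)\le\int\|\dot w\|^2dt$, in both cases (A) and (B) there is $\delta>0$ with
\begin{equation}\label{coercive}
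\Delta_{\ga_c}(w)\ge\delta H(w)\qquad\text{for all variations }w .
\end{equation}
By \eqref{mincrit}, this proves (ii).

\subsection{Proof of lemma \ref{suff}: arbitrary initial points}

We deduce (iv) from \eqref{coercive}, following the limiting scheme of
\cite{MV09}. Fix $x\in\E$, possibly with collisions. For $n\ge2$ let
$q_n:[1,n]\to\E$ be a fixed time minimizer from $x$ to $\ga_c(n)$. Extend $q_n$
to $[\frac12,1]$ by a fixed curve of finite action from $\ga_c(\frac12)$ to $x$,
and by $\ga_c$ elsewhere. Then $w_n=q_n-\ga_c$ is a variation.

Compare $q_n|_{[1,n]}$ with a fixed curve from $x$ to $\ga_c(2)$ on $[1,2]$,
followed by $\ga_c|_{[2,n]}$. This shows that $\Delta_{\ga_c}(w_n)$ is bounded
above. By \eqref{coercive}, so is $H(w_n)$. Hence, by \eqref{hardy} and
\eqref{growth}, the $q_n$ are bounded in $H^1$ on compact subintervals of
$[1,\infty)$, and
\begin{equation}\label{tube}
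\|q_n(t)-t^{2/3}c\|\le K\sqrt{t\log2t},\qquad t\ge1 .
\end{equation}
A subsequence converges locally uniformly to a curve $\ga:[1,\infty)\to\E$ with
$\ga(1)=x$. This curve also satisfies \eqref{tube}, so it is asymptotic to $c$.

Take $b$ so large that \eqref{tube} keeps all the $q_n$ uniformly away from
collisions on $[b,b+1]$. On this interval add $(b+1-t)(\ga(b)-q_n(b))$ to $q_n$.
The modified arc starts at $\ga(b)$, and its action has changed by $o(1)$ as
$n\to\infty$. Since $q_n$ minimizes, any curve $\sigma$ on $[1,b]$ from $x$ to
$\ga(b)$ satisfies $A(q_n|_{[1,b]})\le A(\sigma)+o(1)$. By lower semicontinuity,
$A(\ga|_{[1,b]})\le A(\sigma)$.

Thus $\ga$ is a fixed time minimizer, and it solves Newton's equations for $t>1$.
As $\ddot\ga=O(t^{-4/3})$, the velocity has a limit. The limit is zero because
$\ga=O(t^{2/3})$. By proposition \ref{freefixed}, $\ga$ is an FTM.

\subsection{Proof of lemma \ref{suff}: asymptotic solutions}

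Let $\ga(t)=t^{2/3}(c+\beta(t))$ be a parabolic solution asymptotic to $c$. By
proposition \ref{freefixed}, to prove (v) it suffices to find $T$ such that
$\Delta_\ga(w)\ge0$ for all variations $w$ supported in $[T,\infty)$.

\medskip\noindent\emph{Case (B).}
The function $\kappa$ is Lipschitz near $c$, being the largest eigenvalue of a
smooth family of symmetric operators. By proposition \ref{converge},
\[\kappa(\ga(t))\le\frac1{4t^2}+\frac K{t^{2+\mu}}\]
for large $t$. Lemma \ref{compare}(A) and \eqref{growth} now give
\[2\Delta_\ga(w)\ge H(w)-K\int_T^\infty\frac{\|w\|^2}{t^{2+\mu}}\,dt
\ge H(w)\Big(1-K\int_T^\infty\frac{\log(t/T)}{t^{1+\mu}}\,dt\Big)
=H(w)\Big(1-\frac K{\mu^2T^\mu}\Big).\]
This is nonnegative for large $T$.

\medskip\noindent\emph{Case (A).}
We transfer $w$ to a variation of $\ga_c$ in a way that respects collisions.
Choose $\rho>0$ so that the closed ball of radius $3\rho$ about $c$ contains no
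collisions. Choose a smooth $\chi:\E\to[0,1]$ which is $0$ for $\|z\|\le\rho$ and
$1$ for $\|z\|\ge2\rho$. We claim that, for $\|\beta\|\le\rho$ and all $z\in\E$,
\begin{equation}\label{transfer}
B(c+\beta,z)\ge B\big(c,\,z+\chi(z)\beta\big)-K\|\beta\|\,\|z\|^2 .
\end{equation}
For $\|z\|\le\rho$ this follows from Taylor's formula, because $D^2U$ is
Lipschitz on the ball. For $\rho\le\|z\|\le2\rho$ all the points involved lie in
the ball, so the two values of $B$ differ by $O(\|\beta\|)$. For $\|z\|\ge2\rho$
both values contain the same term $U(c+\beta+z)$, and the other terms differ by
$O(\|\beta\|(1+\|z\|))$. This proves the claim.

By proposition \ref{converge},
$\ep_T:=\sup_{t\ge T}(\|\beta\|+t\|\dot\beta\|)\to0$ as $T\to\infty$. Given $w$
supported in $[T,\infty)$, put
\[z=t^{-2/3}w,\qquad\tilde w=w+\chi(z)\,t^{2/3}\beta .\]
Then $\tilde w$ is a variation, and
\[\dot{\tilde w}-\dot w=\Big[d\chi(z)\Big(\dot w-\frac{2w}{3t}\Big)\Big]\beta
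+\chi(z)\,t^{-1/3}\big(\tfrac23\beta+t\dot\beta\big).\]
Since $\chi(z)\le\|z\|/\rho$, the norm of this vector is at most
$K\ep_T(\|\dot w\|+\|w\|/t)$. Also, \eqref{transfer} and homogeneity give
$B(\ga,w)\ge B(\ga_c,\tilde w)-K\ep_T\|w\|^2/t^2$. Insert these two estimates in
\eqref{excess} and use Hardy's inequality. For large $T$ we get
\[\Delta_\ga(w)\ge\Delta_{\ga_c}(\tilde w)-K\ep_T\int\|\dot w\|^2dt
\ge\big(\delta(1-K\ep_T)^2-K\ep_T\big)\int\|\dot w\|^2dt\ge0 .\]
This completes the proof of lemma \ref{suff}. \qed

\medskip
{\bf Remark.} A minimal configuration $c$ is an absolute minimum of $F$. Hence
$B(c,z)+\frac19\|z\|^2=F(c+z)-F(c)\ge0$, and \eqref{excess} and \eqref{hardy}
give $\Delta_{\ga_c}(w)\ge\frac1{18}\int\|\dot w\|^2dt$. So minimal
configurations are strongly minimizing, and lemma \ref{suff} contains properties
(ii), (iv) and (v) for them as a special case.

\subsection{Proof of lemma \ref{nec}}

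Let $\ga$ be an FTM asymptotic to $c$. The rescaled curves
$\ga_k(t)=k^{-2/3}\ga(kt)$ are FTMs. By propositions \ref{facts}(c) and
\ref{converge}, they converge to $\ga_c$ in $C^1$ on compact subsets of
$(0,\infty)$ as $k\to\infty$. Let $w$ be a variation supported in $[a,b]$. Let
$\eta$ be a smooth function equal to $0$ on $[a,b]$ and to $1$ at $a/2$ and $2b$.
On $[a/2,2b]$ the curve $\ga_c+w+\eta(\ga_k-\ga_c)$ has the same ends as $\ga_k$,
so its action is at least that of $\ga_k$. Letting $k\to\infty$ gives
$\Delta_{\ga_c}(w)\ge0$. By \eqref{mincrit}, (iii) implies (ii).

Now suppose $\nu(c)>\frac18$, so that $\Lambda:=\frac29(1+\nu)>\frac14$. Let $z$
be a unit eigenvector of $D^2U(c)$ with eigenvalue $-\Lambda$. Choose $\omega>0$
with $\omega^2<\Lambda-\frac14$. Let $\varphi(t)=\sqrt t\,\sin(\omega\log t)$ on
$[1,\exp(\pi/\omega)]$, and $\varphi=0$ elsewhere. By \eqref{excess} and
\eqref{hardy},
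\[\Delta_{\ga_c}(\ep\varphi z)
=\frac{\ep^2}2\int\Big(\dot\varphi^2-\frac{\Lambda\varphi^2}{t^2}\Big)dt+O(\ep^3)
=\frac{\pi\ep^2}{4\omega}\Big(\omega^2+\frac14-\Lambda\Big)+O(\ep^3).\]
This is negative for small $\ep$, so (ii) fails. \qed

\subsection{The theorems}

\begin{proof}[Proof of Theorem \ref{Nbody}]
Each of (iv) and (v) implies (iii); for (v), apply it to $\ga_c$ itself. By lemma
\ref{nec}, (iii) implies (ii) and (ii) implies (i). If (i) holds, proposition
\ref{kappanu} gives $\kappa(c)\le\frac14$, with equality only when
$\nu(c)=\frac18$. Lemma \ref{suff} then gives (ii) and (iv). It also gives (v),
unless $\nu(c)=\frac18$ and $c$ is degenerate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $3\le d+1$, theorem \ref{Nbody} applies to every central configuration. Its
exceptional case does not occur: Lagrange configurations have $\nu=0$, and Euler
configurations are nondegenerate by proposition \ref{euler} in the appendix. The
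last assertion follows because, by proposition \ref{converge}, every parabolic
solution is asymptotic to some $c$.
\end{proof}

\section{Proof of Theorem \ref{counter}}\label{sec:counter}

The example is a regular simplex of equal masses, with all the other bodies very
light and close to its center. There they sit in a shallow well of $F$, and it
pays to take them out through a face and bring them back.

Let $p=(p_0,\dots,p_d)$ be a regular simplex inscribed in the unit sphere of
$\R^d$. Its side is $\ell=\sqrt{2(d+1)/d}$. Give $d+1$ bodies the mass
\[m=\frac{2\ell^3}{9(d+1)},\qquad\text{that is,}\quad
m=\frac{2\sqrt3}9\ \ (d=2),\qquad m=\frac{8\sqrt6}{81}\ \ (d=3),\]
and call their positions $x=(x_0,\dots,x_d)$. Give the other $k=N-d-1\ge1$ bodies
the mass $\ep$, and call their positions $y=(y_1,\dots,y_k)$. For $z\in\R^d$ put
\[P_x(z)=\sum_{i=0}^d\frac m{|z-x_i|},\qquad V_x(z)=P_x(z)+\frac{|z|^2}9 .\]
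With $\bar x$ the centroid of $x$, we have
\begin{align*}
F(x,y)&=F_0(x)+\ep\sum_\alpha V_x(y_\alpha)
+\ep^2\sum_{\alpha<\beta}\frac1{|y_\alpha-y_\beta|},\\
F_0(x)&=m^2\sum_{i<j}\Big(\frac1{r_{ij}}+\frac{r_{ij}^2}{2\ell^3}\Big)
+\frac{(d+1)m}9\,|\bar x|^2 .
\end{align*}

\subsection{The local minimum}

The function $F_0$ attains its minimum exactly on the $O(d)$-orbit $\Sigma$ of
$p$. Since $\sum p_i=0$ and $\sum p_ip_i^t=\frac{d+1}d\,\mathrm{Id}$, the origin
is a critical point of $V_p$, with Hessian
\[\Big(\frac29+m(d+1)\Big(\frac3d-1\Big)\Big)\mathrm{Id}.\]
This is positive definite for $d=2,3$. Choose $\rho>0$ so small that
$V_p(z)>V_p(0)$ for $0<|z|\le\rho$, and that on the compact set
\[\mathcal N=\{(x,y):\ \dist(x,\Sigma)\le\rho,\ |y_\alpha|\le\rho
\text{ for all }\alpha\}\]
no heavy body takes part in a collision. Being lower semicontinuous, $F$ attains
its minimum over $\mathcal N$, at a collision-free point
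$c^\ep=(x^\ep,y^\ep)$.

Fix $k$ distinct points $b_\alpha\in\R^d$ and compare $c^\ep$ with
$(x,\sqrt\ep\,b)$. Uniformly for $\dist(x,\Sigma)\le\rho$, we get
\[F_0(x^\ep)+\ep\sum_\alpha V_{x^\ep}(y^\ep_\alpha)
\le F_0(x)+k\ep V_x(0)+O(\ep^{3/2}).\]
The choice $x=p$ shows that $\dist(x^\ep,\Sigma)\to0$ as $\ep\to0$. After
applying orthogonal maps we may assume $x^\ep\to p$. The choice $x=x^\ep$ gives
$\sum_\alpha V_{x^\ep}(y_\alpha^\ep)\le kV_{x^\ep}(0)+o(1)$, which forces
$y^\ep\to0$. So for small $\ep$ the point $c^\ep$ is interior to $\mathcal N$. It
is then a local minimum of $F$. Hence it is a central configuration with $\nu=0$,
and a local minimum of $U$ on its sphere.

\subsection{A variation which lowers the action}

Let $e=-p_0$, and fix $a>0$. The ray through $e$ misses the vertices, and along
it
\[P_p(se)=m\Big(\frac1{1+s}+\frac d{\sqrt{1-2s/d+s^2}}\Big),\qquad s\ge0 .\]
For $0\le t\le1$ put $h(t)=a(1-t^{1/3})$ and $\zeta(t)=t^{2/3}h(t)\,e$. Note that
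$\zeta$ vanishes at both ends. Substituting $s=h(t)$ in the potential term, we
find
\begin{align*}
J&:=\int_0^1\Big(\tfrac12|\dot\zeta|^2
+t^{-2/3}\big(P_p(he)-P_p(0)\big)\Big)dt\\
&\phantom{:}=\frac{a^2}6-3m\Big(d+1-\frac1a\log(1+a)
-\frac da\log\frac{da-1+d\sqrt{1-2a/d+a^2}}{d-1}\Big).
\end{align*}
Take $a=\frac85$ if $d=2$, and $a=\frac32$ if $d=3$. The square root equals
$\frac75$ and $\frac32$ respectively. Using $\log65<4.18$ and $\log160<5.1$, we
obtain
\begin{align*}
d=2:\quad J&=\frac{32}{75}-\frac2{\sqrt3}\Big(3-\frac58\log65\Big)
<0.43-1.15\cdot0.3875<0,\\
d=3:\quad J&=\frac38-\frac{8\sqrt6}{27}\Big(4-\frac23\log160\Big)
<0.375-0.72\cdot0.6<0 .
\end{align*}
Now multiply $h$ by the continuous piecewise linear function which is $0$ on
$[0,\eta]$ and $1$ on $[2\eta,1]$, and redefine $\zeta$ accordingly. The
integrand of $J$ is $O(t^{-2/3})$ uniformly in $\eta$, so $J$ changes by
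$O(\eta^{1/3})$. Fix $\eta$ so small that $J$ is still negative.

Let $w$ be the variation which displaces every light body by $\zeta(t)$ for
$t\le1$ and leaves the heavy bodies alone. It does not change the distances
between light bodies. Therefore
\[\Delta_{\ga_{c^\ep}}(w)=\ep\sum_\alpha\int_\eta^1\Big(\tfrac12|\dot\zeta|^2
+\tfrac23t^{-1/3}y^\ep_\alpha\cdot\dot\zeta
+\frac{P_{x^\ep}(y^\ep_\alpha+he)-P_{x^\ep}(y^\ep_\alpha)}{t^{2/3}}\Big)dt ,\]
which equals $k\ep\,(J+o(1))$ as $\ep\to0$. For small $\ep$ this is negative, so
$c^\ep$ is not minimizing. By lemma \ref{nec}, no FTM is asymptotic to it. \qed

\medskip
{\bf Remark.} Theorem \ref{counter} needs some restriction on $d$. Let $\xi$ be a
unit eigenvector of $C_c$ for $\kappa$, and sum \eqref{hess} over $w=\xi e_j$,
where $e_1,\dots,e_d$ is an orthonormal basis of $\R^d$. This gives
$(d-3)\kappa\le\frac29d(1+\nu)$. If $\nu=0$ and $d\ge28$ it follows that
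$\kappa<\frac14$. In those dimensions every local minimum is strongly minimizing.

\section{Appendix}

Here we estimate the eigenvalues of collinear central configurations. Let
$c=xe$, where $e$ is a unit vector, $x_1<\dots<x_N$ and $N\ge3$. Put
$\lambda=\frac29$, $M=\sum m_i$ and $D=x_N-x_1$. Then $C_cx=\lambda x$, and
$\kappa=\lambda(1+\nu)$ by proposition \ref{kappanu}. The inequality $\nu>0$ is a
result of Conley (see \cite{Pacella}). We need a quantitative form of it.

\begin{lemma}\label{ends}
We have
\[\lambda\nu\ge\frac{3(M-m_1-m_2)}{D^3}\qquad\text{and}\qquad
\lambda\nu\ge\frac{3(M-m_{N-1}-m_N)}{D^3}.\]
\end{lemma}

\begin{proof}
Subtract the first component of $C_cx=\lambda x$ from the second, and divide by
$r_{12}=r_{1j}-r_{2j}$. This gives
\[\frac{m_1+m_2}{r_{12}^3}
=\lambda+\sum_{j\ge3}m_j\frac{r_{1j}+r_{2j}}{r_{1j}^2r_{2j}^2}
\ge\lambda+\frac2{D^3}\sum_{j\ge3}m_j .\]
By \eqref{Cform}, the Rayleigh quotient of $C_c$ at $(1/m_1,-1/m_2,0,\dots,0)$ is
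\[\frac{m_1+m_2}{r_{12}^3}+\sum_{j\ge3}\frac{m_j}{m_1+m_2}
\Big(\frac{m_2}{r_{1j}^3}+\frac{m_1}{r_{2j}^3}\Big)
\ge\lambda+\frac3{D^3}\sum_{j\ge3}m_j .\]
The quotient is at most $\kappa=\lambda+\lambda\nu$, which proves the first
inequality. The second follows by reversing the order of the bodies.
\end{proof}

\begin{prop}\label{euler}
Every Euler configuration is nondegenerate, and
\[\nu(c)=\frac{\|c\|^2}{U(c)}\sum_{i<j}\frac{m_i+m_j}{r_{ij}^3}-2\ >\ 0 .\]
\end{prop}

\begin{proof}
Lemma \ref{ends} gives $\nu>0$. So the eigenvalues of $C_c$ are $0$, $\lambda$
and $\lambda(1+\nu)$, and they are simple. Taking the trace and using
$\lambda=U(c)/\|c\|^2$ gives the formula.

By \eqref{hess}, $D^2F(c)$ acts as $\lambda+2C_c$ in the direction $e$, and as
$\lambda-C_c$ in each direction $e'\perp e$. Its kernel is therefore
$\{xe':e'\perp e\}$, which is the tangent space to the orbit of $c$.
\end{proof}

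This is the expression for $\nu$ in the appendix of \cite{MMS}, so our notion of
spiraling agrees with theirs. The expression is invariant under scaling. For
$m_1=m_3$ and $r_{12}=r_{23}=1$ it gives
\[\nu=\frac{9m_1+8m_2}{m_1+4m_2}-2=\frac{7m_1}{m_1+4m_2},\]
as stated in the introduction.

\begin{proof}[Proof of Theorem \ref{collinear}]
For $N\ge4$ the pairs $\{1,2\}$ and $\{N-1,N\}$ are disjoint. Adding the two
inequalities of lemma \ref{ends} gives $\lambda\nu\ge3M/(2D^3)$.

The Rayleigh quotient of $C_c$ at $(1,0,\dots,0)$ is
$\sum_{j\ge2}m_j/r_{1j}^3$, so this sum is at most $\kappa$. By H\"older's
inequality,
\[-\lambda x_1=\sum_{j\ge2}\frac{m_j}{r_{1j}^2}\le M^{1/3}\kappa^{2/3}.\]
The same bound holds for $\lambda x_N$. Hence $\lambda^3D^3\le8M\kappa^2$.
Combining the two estimates, we get
\[\nu(1+\nu)^2\ge\frac3{16}>\frac{81}{512}=\frac18\Big(1+\frac18\Big)^2 .\]
So $\nu>\frac18$, and lemma \ref{nec} finishes the proof.
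\end{proof}

\end{document}
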